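\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{numb}[subsubsection]{$\!\!$}
\newenvironment{para}[1]{\begin{numb}\rm{\bf #1.}}{\end{numb}}
\newenvironment{stat}[1]{\begin{numb}{\bf #1.}}{\end{numb}}
\newenvironment{proo}{{\flushleft\bf Proof:}}{\hfill$\square$\par\medskip}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\def\Gr{(\mathrm{Gr}/R)}\def\Mod{(\mathrm{Mod}/\mathfrak S)}
\def\ZZ{\mathbb Z}\def\NN{\mathbb N}\def\GG{\mathbb G}
\def\fM{\mathfrak M}\def\fS{\mathfrak S}
\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cO{\mathcal O}
\def\cU{\mathcal U}\def\cL{\mathcal L}\def\cP{\mathcal P}
\def\sM{\mathscr M}\def\sG{\mathscr G}
\def\ba{\mathbf a}\def\bb{\mathbf b}\def\bc{\mathbf c}
\def\bu{\mathbf u}\def\bv{\mathbf v}

\begin{document}

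\begin{center}
{\Large\bf Models of $\mu_{p^n}$ and triangular matrices: short proofs}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
{\bf Abstract}

\medskip
\begin{minipage}{14cm}\small
M\'ezard, Romagny and Tossici classified the finite flat models of $\mu_{p^n}$
by $\mu$-matrices, and constructed Kummer models from matrices of Witt vectors.
We give short proofs of both theorems, for all $p$ and $n$. For the first, we
view models as subobjects of $\mu_{p^n}$, so that no Galois representation is
needed. For the second, we replace the power series calculus of Sekiguchi and
Suwa by evaluation at a single dense point. The second statement needs two
corrections, which we show to be unavoidable.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

\noindent{\bf 1.1. Context.}
Let $R$ be a discrete valuation ring of residue characteristic $p$ whose fraction
field $K$ has characteristic $0$. A {\em model} of $\mu_{p^n,K}$ is a finite flat
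$R$-group scheme with generic fibre isomorphic to $\mu_{p^n,K}$. A {\em model map}
is a morphism which becomes an isomorphism over $K$. Models were determined by
Tate and Oort \cite{TO} for $n=1$ and by Tossici \cite{To} for $n=2$. Caruso
(appendix to \cite{To}) and Koch \cite{Ko} treated $n=2$ with Breuil-Kisin modules.

For arbitrary $n$, M\'ezard, Romagny and Tossici \cite{MRT1} prove two main
theorems, one in each half of their article.
\begin{itemize}
\item Their Theorem 4.2.2 classifies all models by triangular matrices over
$k[u]$, when $R$ is complete with perfect residue field $k$.
\item Their Theorem 7.1.1 tells, for any $R$, when the Kummer isogeny of
$\GG_{m,K}^n$ extends to an isogeny of filtered group schemes. It also computes the
target and the induced map on characters.
\end{itemize}
The second theorem generalizes Theorem 9.4 of Sekiguchi and Suwa \cite{SS1}.
Their method was later extended to other base rings in \cite{MRT2}, and it is also
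the one used by Amano \cite{Am} in dimension~$2$.

\bigskip

\noindent{\bf 1.2. Our approach.}
We reprove the first theorem as Theorem \ref{thA}. Its statement involves the
Breuil-Kisin equivalence, and this equivalence is our only input. We observe that
models and $\mu$-lattices have one and the same description in categorical terms.
This removes the two theorems on Galois representations, due to Fontaine and to
Breuil, on which \cite[2.3.1]{MRT1} relies. The passage to matrices uses the
Hermite-type normal form of \cite[2.2.7]{MRT1}. We read all the conditions on
matrices as the integrality of certain digits, so the loop structure and the
Witt polynomials of \cite[\S3]{MRT1} are not needed.

We reprove the second theorem as Theorem \ref{thB}. The original proof quotes the
description of characters in \cite[5.1, 5.2]{SS1}. It then runs an induction on
identities between auxiliary series $\tilde E_p$ and $G_p$, based on
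\cite[4.11--4.13, 9.3]{SS1}. We use none of this. Counting monomials, we show that
the characters $Y_1^{s_1}\cdots Y_n^{s_n}$ of the formal torus are schematically
dense in the relevant kernel of Witt vectors (Lemma \ref{dense}). For these
characters the required identities are evident. This one lemma gives the morphisms
between filtered group schemes, their group law and their characters. From
Sekiguchi-Suwa theory we quote only the integrality of the deformed Artin-Hasse
exponential, without which the theorem cannot be stated.

Two points in the wording of \cite[7.1.1]{MRT1} have to be corrected. The
group $G_{n+1}$ must be finite flat {\em over $G_n$}, as the original proof
tacitly assumes, and not just over $R$. Moreover the auxiliary Witt vectors $\bv$
are finite only modulo each power of a uniformizer. We prove in \ref{counter} that
the statement is false if either correction is omitted. We do not address the
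conjecture of \cite{MRT1} that every model is a Kummer group scheme.

Several ideas come from elsewhere. It is classical that every model maps to
$\mu_{p^n,R}$ (see \cite[5.2]{Ch}). The objects of Section \ref{secSS} and the
statement of Proposition \ref{char} are due to Sekiguchi and Suwa, the matrix
formalism is that of \cite{MRT1}, and the final descent argument in Theorem
\ref{thB} is adapted from these sources. Lemma \ref{dense} is related to the
flatness of $F-[\lambda^{p-1}]$ proved in \cite[\S1]{SS2}. We derive Proposition
\ref{char} from it by Cartier's duality for formal groups; for dimension one,
compare \cite[Appendix C]{Dr} and \cite{Mo}. Finally, the idea that these
constructions amount to linear algebra over the Cartier ring is announced by Suwa
in \cite{Su}. Proposition \ref{hom} is in this spirit, but its proof does not use
Cartier modules.

\bigskip

\noindent{\bf 1.3. Summary of contents.}
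Section \ref{secBK} proves the classification by $\mu$-matrices and is independent
of the rest. Section \ref{secSS} constructs filtered group schemes and computes
their morphisms and characters. Section \ref{secK} proves the theorem on Kummer
group schemes and ends with the two counterexamples. References to \cite{MRT1}
follow the numbering of the arXiv version. If $A$ is a square matrix, $\cU A$
(resp. $\cL A$) denotes $A$ without its last (resp. first) row and column.

\section{Breuil-Kisin modules and $\mu$-matrices}\label{secBK}

In this section $R$ is complete with perfect residue field $k$, and
$E\in W(k)[u]$ is the Eisenstein polynomial of a uniformizer. We fix $n\ge1$ and put
$\fS=W(k)[[u]]$, $\fS_n=\fS/p^n\fS$ and $Q=\fS_n[1/u]$. These rings carry the
Frobenius $\phi$ with $\phi(u)=u^p$. We pass first from models to lattices, then
from lattices to matrices.

\subsection{Models as subobjects}

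\begin{para}{The Breuil-Kisin equivalence}
Let $\Gr$ be the category of finite flat commutative $R$-group schemes of
$p$-power order. Let $\Mod$ be the category of finite $\fS$-modules $\fM$, killed
by a power of $p$ and without $u$-torsion, with a $\phi$-semilinear endomorphism
such that $E\fM\subset\langle\phi\fM\rangle$. By Kisin \cite[Thm.~0.5]{Ki} for
$p>2$, and Lau \cite{La} and Liu \cite{Li} for $p=2$, there is an equivalence of
additive categories
$$\Gr\longrightarrow\Mod,\qquad G\longmapsto\fM(G).$$
We take its covariant form, for which $\fM(\mu_{p^n,R})=(\fS_n,\phi)$.
\end{para}

\begin{para}{Lattices}
A {\em lattice} is a finite $\fS$-submodule $\fM\subset Q$ with $\fM[1/u]=Q$. It
is a {\em $\mu$-lattice} if $E\fM\subset\langle\phi\fM\rangle\subset\fM$.
For $1\le i\le n$ we identify $p^{i-1}Q$ with $W_{n+1-i}(k)((u))$, and we consider in
it the lattices $\fM[i]=\fM\cap p^{i-1}Q$ and $\fM(i)=p^{i-1}\fM$. For a model $G$,
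let $G[i]$ be the closure of the kernel of $p^{n+1-i}$ on $G_K$, and let
$G(i)=G/G[n+2-i]$, with $G[n+1]=0$.
\end{para}

\begin{stat}{Proposition}\label{sub}
The functor $\fM$ induces a bijection between isomorphism classes of models of
$\mu_{p^n,K}$ and $\mu$-lattices. There is a model map $G\to G'$ if and only if the
associated lattices satisfy $\fM\subset\fM'$. The lattices of $G[i]$ and $G(i)$ are
$\fM[i]$ and $\fM(i)$. All $\mu$-lattices lie in $\fS_n$.
\end{stat}

\begin{proo}
By a subobject we mean an isomorphism class of monomorphisms. Call it {\em full}
if it is not killed by $p^{n-1}$. The equivalence identifies the ordered sets of
full subobjects of $\mu_{p^n,R}$ and of $\fS_n$. We compute both.

In $\Gr$, the closure of $\ker(f_K)$ is a kernel of the morphism $f$. Hence the
full subobjects of $\mu_{p^n,R}$ are given by the model maps $G\to\mu_{p^n,R}$.
For any model $G$ the Cartier dual $G^\vee$ is finite, so
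$$\Hom(G,\mu_{p^n,R})=G^\vee(R)=G^\vee(K)=\Hom(G_K,\mu_{p^n,K})\simeq\ZZ/p^n\ZZ.$$
Thus a model map $G\to\mu_{p^n,R}$ exists. It is unique up to
$(\ZZ/p^n\ZZ)^\times$, which acts by automorphisms of $G$. So each model defines
exactly one full subobject, and the order is given by model maps.

Let $f:\fM\to\fS_n$ be a morphism in $\Mod$, and suppose $f(x)=0$. Since
$1,u,\dots,u^{p-1}$ is a basis of $\fS$ over $\phi(\fS)$, we can write
$Ex=\sum_{j<p}u^j\phi(y_j)$. Then $\sum u^j\phi(f(y_j))=0$ in $\fS_n$, so all
$f(y_j)$ vanish. Therefore the module $\ker f$ is an object of $\Mod$, and $f$ is a
monomorphism if and only if it is injective. The subobjects of $\fS_n$ are thus the
ideals with $E\fM\subset\langle\phi\fM\rangle\subset\fM$. Such an ideal is full
exactly when it contains an element not divisible by $p$, that is, a unit of $Q$.
This means that it is a $\mu$-lattice. Conversely every $\mu$-lattice lies in
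$\fS_n$, because pole orders are bounded on it and $\phi$ multiplies them by $p$.

Finally, $G[i]$ and $\fM[i]$ are the kernels of $p^{n+1-i}$ in the two categories,
while $G(i)$ and $\fM(i)$ are the coimages of $p^{i-1}$. So they correspond up to
isomorphism. This suffices, since by the bijection isomorphic $\mu$-lattices
are equal.
\end{proo}

\subsection{Lattices and matrices}

\begin{para}{Digits}
For $x=\sum x_ju^j\in k((u))$ put $[x]=\sum[x_j]u^j\in Q$. Let $\sG_n$ be the set
of upper triangular matrices $A=(a_{ij})$ over $k((u))$ with $a_{ii}=u^{l_i}$,
$l_i\in\ZZ$. Put
$$e_i(A)=\textstyle\sum_j[a_{ij}]\,p^{j-1}.$$
Since $e_i(A)$ is a basis of the $k((u))$-line $p^{i-1}Q/p^iQ$, each $x\in Q$ is
uniquely of the form $\sum[x_i]e_i(A)$ with $x_i\in k((u))$. We call the $x_i$ the
{\em digits of $x$ in base $A$}. The first $i-1$ digits vanish if and only if
$x\in p^{i-1}Q$. Let $L(A)$ be the {\em set} of elements whose digits lie in $k[[u]]$.

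For $C\in\sG_n$, let $C/A$ be the matrix whose $i$-th row consists of the digits of
$e_i(C)$ in base $A$. Define $\phi(A)$ and $E\diamond A$ in $\sG_n$ by
$e_i(\phi(A))=\phi(e_i(A))$ and $e_i(E\diamond A)=E\,e_i(A)$. These are the matrices
so denoted in \cite{MRT1}, where division refers to the product given by
$e_i(X*A)=\sum_j[x_{ij}]e_j(A)$. We write $X\ge0$ if $X$ has entries in $k[[u]]$. Thus
\begin{equation}\label{digits}
C/A\ge0\iff e_i(C)\in L(A)\text{ for all }i.
\end{equation}
\end{para}

\begin{stat}{Lemma}\label{hermite}
{\rm(1)} The set $L(A)$ is an $\fS$-module if and only if $\cU A/\cL A\ge0$. It is then
the lattice generated by the $e_i(A)$.

\noindent{\rm(2)} Each lattice $\fM$ is $L(A)$ for a unique $A=A(\fM)\in\sG_n$ such that
$\deg_u a_{ij}<l_j$ for all $i<j$.
\end{stat}

\begin{proo}
(1) Write $e_i=e_i(A)$. The identification $W_{n-1}(k)((u))=pQ$ takes $e_i(\cU A)$ to
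$pe_i$ and $e_i(\cL A)$ to $e_{i+1}$. So the condition says that $pe_i\in L(A)$ for
all $i$, which is necessary. If it holds, then
$pe_i\in\langle e_{i+1},\dots,e_n\rangle$, and hence
$$se_i\in[\bar s]e_i+\langle e_{i+1},\dots,e_n\rangle$$
for any $s\in\fS$ with reduction $\bar s\in k[[u]]$. Applying this for
$i=1,\dots,n$ in turn, we see that any $\fS$-linear combination of the $e_i$ lies in $L(A)$.

(2) The image of $\fM[j]$ in $p^{j-1}Q/p^jQ=k((u))$ is $u^{l_j}k[[u]]$ for some
$l_j$, and this imposes the diagonal of $A$. Choose $e_i\in\fM[i]$ with image
$u^{l_i}$ and write $e_i=\sum[a_{ij}]p^{j-1}$. For $j=i+1,\dots,n$ in turn,
subtract from $e_i$ an element of $\fM[j]$ so as to delete the terms of degree
$\ge l_j$ in $a_{ij}$. The result is unique: if two results first differed at
index $j$, the difference of these entries would lie in $u^{l_j}k[[u]]$ and have degree $<l_j$.
Clearly $L(A)\subset\fM$. Conversely, let $x\in\fM$ have digits
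$x_1,\dots,x_{j-1}$ in $k[[u]]$. Then $x-\sum_{i<j}[x_i]e_i$ lies in $\fM[j]$ and has
image $u^{l_j}x_j$, so $x_j\in k[[u]]$. By induction $x\in L(A)$.
\end{proo}

\begin{stat}{Theorem}\label{thA}
{\rm(\cite[4.2.2]{MRT1})} The maps $G\mapsto\fM(G)$ and $\fM\mapsto A(\fM)$ are
bijections from the isomorphism classes of models of $\mu_{p^n,K}$ to the
$\mu$-lattices, and from these to the {\em $\mu$-matrices}, that is, the $A\in\sG_n$
with entries in $k[u]$ such that
\begin{center}
{\rm(1)} $\deg_u a_{ij}<l_j$ for $i<j$,\quad
{\rm(2)} $\cU A/\cL A\ge0$,\quad
{\rm(3)} $\phi(A)/A\ge0$,\quad
{\rm(4)} $(E\diamond A)/\phi(A)\ge0$.
\end{center}
The existence of a model map $G\to G'$, the inclusion $\fM\subset\fM'$ and the
inequality $A/A'\ge0$ are equivalent. The bijections match $G(i)$, $\fM(i)$,
$\cU^{i-1}A$, and they match $G[i]$, $\fM[i]$, $\cL^{i-1}A$.
\end{stat}

\begin{proo}
By Proposition \ref{sub} it remains to compare lattices and matrices. By Lemma
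\ref{hermite}, lattices $\fM=L(A)$ correspond bijectively to matrices satisfying (1)
and (2), and by \eqref{digits} inclusion corresponds to $A/A'\ge0$. We have
$\phi(L(A))\subset L(\phi(A))$, so $\phi(A)$ satisfies (2) as well and
$\langle\phi\fM\rangle=L(\phi(A))$. By \eqref{digits} again, (3) means
$\langle\phi\fM\rangle\subset\fM$ and (4) means $E\fM\subset\langle\phi\fM\rangle$.
For a $\mu$-lattice, (1) and $\fM\subset\fS_n$ force the entries of $A$ into $k[u]$.

The lattice $\fM[i]$ consists of the elements of $L(A)$ whose first $i-1$ digits
vanish, so it is $L(\cL^{i-1}A)$. The lattice $\fM(i)$ is the reduction of $L(A)$
modulo $p^{n+1-i}$, so it is $L(\cU^{i-1}A)$. Both matrices satisfy (1), which
completes the proof.
\end{proo}

\section{Sekiguchi-Suwa theory by density}\label{secSS}

From now on $R$ is any discrete valuation ring of mixed characteristic, with
uniformizer $\pi$ and residue field $k$. After recalling the definitions, we prove
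the density lemma and deduce from it the properties of filtered group schemes.

\subsection{Witt vectors and exponentials}

For a ring $S$, we denote by $F$, $V$, $[\,\cdot\,]$ and $\Phi_r$ the Frobenius,
Verschiebung, Teichm\"uller and ghost maps of $W(S)$. The subset $W^f(S)$ consists of
the vectors with finitely many nonzero components, and $\widehat W(S)\subset W^f(S)$ of
those whose components are also nilpotent. Put
$$T_ax=\textstyle\sum_{r\ge0}V^r([a_r]x),\qquad
\lambda.a=T_a[\lambda]=(\lambda a_0,\lambda a_1,\dots),\qquad a/\lambda=\lambda^{-1}.a.$$
The map $T_a$ is additive. For matrices over $W(S)$, put
$(X\star A)_{ij}=\sum_hT_{x_{ih}}a_{hj}$.

If $S$ is a $K$-algebra and $s\in S$, let $\{s\}\in W(S)$ be the vector whose ghost
components all equal $s$. Since $F\{s\}=\{s\}$, {\em multiplication by $\{s\}$ commutes
with $F$, $V$ and every $T_a$}.

\begin{para}{The set $\sM_n$}\label{Mn}
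Let $A$ be an upper triangular $n\times n$ matrix over $W^f(R)$ with diagonal entries
$[\lambda_i]$, where $\lambda_i=\pi^{l_i}$ and $l_i>0$. We write $A^j$ for its $j$-th
column and $\ba^j$ for the part of $A^j$ above the diagonal. If $C$ is a matrix over
$W(K)$ with $n$ columns, the equation $X\star A=C$ reads
\begin{equation}\label{div}
\lambda_j.X^j=C^j-(X^1,\dots,X^{j-1})\star\ba^j\qquad(1\le j\le n).
\end{equation}
So it has a unique solution $X=C/A$. We write $X\ge0$ if its entries lie in $W(R)$.

Let $\sM_n$ be the set of such $A$ with $F(A)/A\ge0$. For $A\in\sM_n$, define a closed
subgroup scheme of $W_R^n$ by
$$Z_A=\{c\ :\ Fc=(F(A)/A)\star c\}.$$
It is the kernel of the operator called $U^n$ in \cite{SS1} and \cite{MRT1}. By
definition it contains the columns $A^j$. Formula \eqref{div} shows that $F(A)/A$ is
upper triangular with diagonal $[\lambda_i^{p-1}]$, and that
\begin{equation}\label{step}
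A\in\sM_n\iff\cU A\in\sM_{n-1}\text{ and }(\ba^n\bmod\lambda_n)\in Z_{\cU A}(R/\lambda_n).
\end{equation}
Any $A\in\sM_n$ vanishes modulo $\pi$. Indeed, if the rows below the $i$-th vanish in
$W(k)$, then $F(A)=(F(A)/A)\star A$ shows that $F$ kills the $i$-th row, and $F$ is
injective on $W(k)$.
\end{para}

\begin{para}{Deformed exponentials}
The series $E_p(a,\lambda,t)$ of Sekiguchi and Suwa is given, with $\Phi_{-1}=0$, by
$$\log E_p(a,\lambda,t)=\sum_{r\ge0}\frac1{p^r}
\Big(\frac{\Phi_r(a)}{\lambda^{p^r}}-\frac{\Phi_{r-1}(a)}{\lambda^{p^{r-1}}}\Big)
\log\big(1+(\lambda t)^{p^r}\big).$$
This is the product in \cite[6.2.2]{MRT1} with its factors regrouped. Its coefficients
lie in $\ZZ_{(p)}[\lambda,a_0,a_1,\dots]$ by \cite[Cor.~2.5]{SS2}. Note that
$E_p([\lambda],\lambda,t)=1+\lambda t$. Given $A\in\sM_n$, an $R$-algebra $S$ and
$c\in W(S)^n$, put
$$\chi_c=\prod_{i=1}^nE_p(c_i,\lambda_i,t_i)\in S[[t]]=S[[t_1,\dots,t_n]].$$
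\end{para}

\begin{stat}{Lemma}\label{exp}
{\rm(1)} We have $\chi_{c+c'}=\chi_c\chi_{c'}$, and $\chi_{\{s\}c}=\chi_c^s$ over a $K$-algebra.

\noindent{\rm(2)} The components of $c$ are universal polynomials over $R$ in the
coefficients of $\chi_c$. In particular $c\mapsto\chi_c$ is injective.

\noindent{\rm(3)} If $S=R/\pi^m$, then $\chi_c$ is a unit of the polynomial ring $S[t]$ if
and only if $c\in\widehat W(S)^n$.
\end{stat}

\begin{proo}
Point (1) holds because $\log E_p$ is linear in the ghost components. Give weight $1$ to
$\lambda$ and $p^r$ to $a_r$. The coefficient $e_d$ of $t^d$ in $E_p(a,\lambda,t)$ is
homogeneous of weight $d$, and $e_{p^r}-a_r$ involves only $\lambda,a_0,\dots,a_{r-1}$.
Hence $a_r$ is in turn a homogeneous polynomial of weight $p^r$ in
$\lambda,e_1,e_2,\dots$, which gives (2). A homogeneous polynomial of positive weight
in a fixed finite set of nilpotent elements is nilpotent, and is zero if the weight is
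large. Applying this in both directions gives (3).
\end{proo}

\subsection{A dense point}

Let $A\in\sM_n$ and let $K[s]=K[s_1,\dots,s_n]$ be a polynomial ring. The equations of
$Z_A$ commute with the $\{s_j\}$, so we have a point
$$\sigma_A=\textstyle\sum_j\{s_j\}A^j\in Z_A(K[s]).$$

\begin{stat}{Lemma}\label{dense}
Evaluation at $\sigma_A$ is an injection $\cO(Z_A)\to K[s]$. Thus a polynomial identity
over $R$ which holds at $\sigma_A$ holds on $Z_A(S)$ for every $R$-algebra $S$.
\end{stat}

\begin{proo}
Give weight $p^r$ to the coordinate $c_{ir}$ of $W^n$. Let $M_d\subset\cO(Z_A)$ be the
finite $R$-module spanned by the monomials of weight $\le d$. The $r$-th component of
$Fc_i$ has weight $p^{r+1}$ and is congruent to $c_{ir}^p$ modulo $p$. The $r$-th
components of $(F(A)/A)\star c$ have weight $\le p^r$. So a monomial of weight $d$
divisible by some $c_{ir}^p$ lies in $pM_d+M_{d-1}$. By Nakayama's lemma and induction,
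$M_d$ is spanned by the monomials of weight $\le d$ with all exponents $<p$.

By expansion in base $p$, the number $N_d$ of these monomials is the number of
$(m_1,\dots,m_n)\in\NN^n$ with $\sum m_i\le d$. On the other hand $c_{10},\dots,c_{n0}$
are mapped to independent linear forms in $s$, since $A$ is triangular. So the image of
$M_d$ in $K[s]$ has rank at least $N_d$. The $N_d$ generators therefore have linearly
independent images, and $M_d$ injects.
\end{proo}

\subsection{Filtered group schemes}

For $A\in\sM_n$, consider the series
$$Y_j=\chi_{A^j}=H_j\cdot(1+\lambda_jt_j),\qquad
H_j=\chi_{\ba^j}\in R[[t_1,\dots,t_{j-1}]].$$
The $Y_j-1$ are coordinates of $K[[t]]$, and Lemma \ref{exp}(1) gives
$\chi_{\sigma_A}=\prod Y_j^{s_j}$. Put
$$\cO_A=K[Y_1^{\pm1},\dots,Y_n^{\pm1}]\cap R[[t]],\qquad\cE(A)=\Spec\cO_A.$$
We first check that this scheme has the usual presentation.

\begin{stat}{Lemma}\label{coord}
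One can choose successively polynomials $D_0=1,D_1,\dots,D_{n-1}$ over $R$ with constant
term $1$ such that, in $R[[t]]$,
$$D_{j-1}(X_1,\dots,X_{j-1})\equiv H_j\bmod\lambda_j,\quad\text{where $X_j$ is defined by}
\quad Y_j=D_{j-1}+\lambda_jX_j.$$
For any such choice we have $\cO_A=R[X_1,\dots,X_n,Y_1^{-1},\dots,Y_n^{-1}]$, as well as
$R[[X]]=R[[t]]$ and $\cO_A/\pi^m=(R/\pi^m)[X]=(R/\pi^m)[t]$ for all $m$.
\end{stat}

\begin{proo}
Call a series {\em restricted} if it is a polynomial modulo each $\pi^m$. By \ref{Mn} and
Lemma \ref{exp}(3), the series $H_j$ and $Y_j^{\pm1}$ are restricted and $\equiv1\bmod\pi$.
Suppose that $X_1,\dots,X_{j-1}$ are restricted and are coordinates of every
$(R/\pi^m)[t_1,\dots,t_{j-1}]$. Then $D_{j-1}$ exists, and
$$X_j=H_jt_j+(H_j-D_{j-1})/\lambda_j$$
is restricted, has no constant term, and is $\equiv t_j+g(t_1,\dots,t_{j-1})\bmod\pi$ for
some $g$. So $X_1,\dots,X_j$ are polynomial coordinates modulo $\pi$, hence modulo
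each $\pi^m$, and they are formal coordinates over $R$.

The ring $\cO=R[X,Y^{-1}]$ therefore satisfies $\cO/\pi^m=(R/\pi^m)[t]$. In particular
$\cO/\pi$ injects into $k[[t]]$, so $\cO=\cO[1/\pi]\cap R[[t]]$. Since
$\cO[1/\pi]=K[Y^{\pm1}]$, we get $\cO=\cO_A$.
\end{proo}

\begin{para}{Remark}
In \cite[6.3.4]{MRT1} the series $\chi_c$ and $H_j$ are written in the variables
$H_it_i$, and $D_{j-1}$ is a truncation of $H_j$. The same letter $T_i$ stands there for
$H_it_i$ and for $X_i$. The two agree modulo any prescribed power of $\pi$ if one truncates in
large enough degree. By the lemma, $\cE(A)$ does not depend on these choices.
\end{para}

The generic fibre of $\cE(A)$ is the torus $\GG_{m,K}^n$ with coordinates $Y_j$. Below,
primes denote the objects attached to a second matrix $B$.

\begin{stat}{Proposition}\label{hom}
Let $A\in\sM_n$, $B\in\sM_m$, and let $N$ be an $n\times m$ integer matrix. Put
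$\Upsilon=AN/B$. The morphism of tori given by $f^*Y'_j=\prod_iY_i^{N_{ij}}$ extends to
$f:\cE(A)\to\cE(B)$ if and only if $\Upsilon\ge0$. In this case, for every $R$-algebra $S$,
\begin{equation}\label{pull}
f^*\chi'_c=\chi_{\Upsilon\star c}\qquad\text{for all }c\in Z_B(S).
\end{equation}
\end{stat}

\begin{proo}
Put $C=AN$, so that $f^*Y'_j=\chi_{C^j}$ and $\Upsilon\star B^j=C^j$. Assume first both
that $f$ extends and that $\Upsilon\ge0$. Then $f$ respects the sections $t=0$, $t'=0$ and
induces $R[[t']]\to R[[t]]$. So \eqref{pull} is a family of polynomial identities in $c$
over $R$. By Lemma \ref{dense} we may take $c=\sigma_B$, and then
$$f^*\chi'_{\sigma_B}=\prod_j(f^*Y'_j)^{s_j}=\chi_{\sum\{s_j\}C^j}=\chi_{\Upsilon\star\sigma_B}.$$

We prove the equivalence by induction on $m$, starting from $m=0$. Each of the two
conditions implies its analogue for $\cU B$ and the first $m-1$ columns of $N$. So we may
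assume that $\cE(A)\to\cE(\cU B)$ exists, and that the matrix $\Upsilon_0$ formed by the first
$m-1$ columns of $\Upsilon$ is $\ge0$. By Lemma \ref{coord}, $f$ extends if and only if
$f^*X'_m\in R[[t]]$, that is,
$$f^*Y'_m\equiv f^*H'_m\bmod\lambda'_m.$$
The left side is $\chi_{C^m}$. By \eqref{step}, and \eqref{pull} for $\cU B$ over
$R/\lambda'_m$, the right side is congruent to $\chi_{\Upsilon_0\star\bb^m}$. By Lemma
\ref{exp}(2) the condition is thus $C^m\equiv\Upsilon_0\star\bb^m\bmod\lambda'_m$. By
\eqref{div}, this says that the last column of $\Upsilon$ is integral.
\end{proo}

\begin{stat}{Corollary}
The group law of the torus extends to $\cE(A)$.
\end{stat}

\begin{proo}
Lemma \ref{coord} gives $\cE(A\oplus A)=\cE(A)\times\cE(A)$. Multiplication corresponds to
$N=\binom II$, and $(A\oplus A)N/A=\binom II\ge0$, so it extends. We obtain a formal group
law over $R$, whose inverse is automatically defined over $R$. Inversion thus preserves
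both $R[[t]]$ and $K[Y^{\pm1}]$, hence $\cO_A$.
\end{proo}

By Lemma \ref{coord}, $\cE(A)$ is an extension of $\cE(\cU A)$ by
$\Spec R[X_n,1/(1+\lambda_nX_n)]$. It is the {\em filtered group scheme} defined by $A$.
We write $\Delta$ for its comultiplication. A {\em formal character} over $S$ is a series
$\chi\in S[[t]]$ with $\chi(0)=1$ and $\Delta\chi=\chi\otimes\chi$.

\begin{stat}{Proposition}\label{char}
For every $R$-algebra $S$, the map $c\mapsto\chi_c$ is a bijection from $Z_A(S)$ to the formal
characters over $S$. If $S=R/\pi^m$, it restricts to an isomorphism
$$Z_A(S)\cap\widehat W(S)^n\simeq\Hom(\cE(A)_S,\GG_{m,S}).$$
\end{stat}

\begin{proo}
Write $\Delta t^\gamma=\sum m_{\alpha\beta}^\gamma\,t^\alpha\otimes t^\beta$ with
$m_{\alpha\beta}^\gamma\in R$. A series $\sum y_\alpha t^\alpha$ is a formal character if and
only if
\begin{equation}\label{table}
y_0=1,\qquad y_\alpha y_\beta=\textstyle\sum_\gamma m_{\alpha\beta}^\gamma\,y_\gamma,
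\end{equation}
where the sums are finite. Now write $\chi_{\sigma_A}=\prod Y_j^{s_j}=\sum d_\alpha t^\alpha$.
By Lemmas \ref{dense} and \ref{exp}(2), $\cO(Z_A)$ is the $R$-subalgebra of $K[s]$ generated
by the $d_\alpha$. They satisfy \eqref{table}, so they span it as a module. They are also
linearly independent. Indeed, by specializing $s$ in $\NN^n$, a relation gives a continuous
linear form on $K[[t]]$ which vanishes on the dense subring $K[Y]$. Thus $(d_\alpha)$ is a basis of
$\cO(Z_A)$ with multiplication table \eqref{table}, and the solutions of \eqref{table} in $S$
are exactly the $R$-algebra maps $\cO(Z_A)\to S$.

If $S=R/\pi^m$, then $\cE(A)_S=\Spec S[t]$. Its characters are the formal characters which are
units of $S[t]$, and Lemma \ref{exp}(3) applies.
\end{proo}

\section{Kummer group schemes}\label{secK}

We now apply Propositions \ref{hom} and \ref{char} to the Kummer isogeny
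$$\Theta:\GG_{m,K}^n\to\GG_{m,K}^n,\qquad\Theta^*Y'_j=Y_j^pY_{j-1}^{-1}\quad(Y_0=1),$$
whose kernel is $\mu_{p^n,K}$. Here the matrix $AN$ has columns $pA^j-A^{j-1}$, with $A^0=0$. As in
\cite{MRT1} we denote it by $pA-\cP\cU A$.

\subsection{The finiteness criterion}

Let $A_j$ be the upper left $j\times j$ block of $A$. Put $\cE_j=\cE(A_j)$, and let $G_j$ be
the scheme-theoretic closure of $\mu_{p^j,K}$ in $\cE_j$. We say that $G_n$ is a {\em Kummer
group scheme} if $G_j\to G_{j-1}$ is finite flat for $1\le j\le n$, where $G_0=\Spec R$.

The theorem is inductive. It attaches to a Kummer group scheme $G_n$ a matrix
$B_n\in\sM_n$ with diagonal $[\lambda_i^p]$ such that
$\Upsilon_n=(pA_n-\cP\cU A_n)/B_n\ge0$, and such that $\Theta$ extends to a finite faithfully
flat morphism $\Psi_n:\cE_n\to\cF_n=\cE(B_n)$ with kernel $G_n$. For $n=0$ the matrices are empty.

\begin{stat}{Theorem}\label{thB}
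{\rm(\cite[7.1.1]{MRT1}, corrected)} Let $n\ge0$, $A\in\sM_{n+1}$ and $\lambda=\lambda_{n+1}$.
Assume that $G_n$ is a Kummer group scheme, with $B_n$ and $\Upsilon_n$ as above, and let $\bc$
be the last column of $A_n$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $G_{n+1}$ is finite flat over $G_n$.
\item[\rm(ii)] $\lambda^{p-1}$ divides $p$, and there are $\bu\in W^f(R)^n$ and
$\bv\in W(R)^n$ such that $\bu\bmod\lambda^p$ lies in $Z_{B_n}\cap\widehat W^n$ and
$$p\ba^{n+1}-\bc-\Upsilon_n\star\bu=\lambda^p.\bv.$$
\end{itemize}
In this case the Witt components of $\bv$ tend to $0$, and the induction continues with
$$B_{n+1}=\begin{pmatrix}B_n&\bu\\0&[\lambda^p]\end{pmatrix},\qquad
\Upsilon_{n+1}=\begin{pmatrix}\Upsilon_n&\bv\\0&p[\lambda]/\lambda^p\end{pmatrix}.$$
In particular $\cE_{n+1}/G_{n+1}=\cE(B_{n+1})$. For every nonzero $\mu\in R$, the pullback by
$\Psi_{n+1}$ of characters over $R/\mu$ is the map $c\mapsto\Upsilon_{n+1}\star c$.
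\end{stat}

\begin{proo}
(a) {\em Meaning of} (ii). By \eqref{step}, the conditions on $\bu$ alone say that
$B_{n+1}\in\sM_{n+1}$. The vector $p[\lambda]$ has first component $p\lambda$, and its other
components are multiples of $\lambda^p,\lambda^{p^2},\dots$ So $\lambda^{p-1}$ divides $p$ if and
only if $p[\lambda]/\lambda^p$ is integral. By \eqref{div}, the rest of (ii) therefore says that
$(pA-\cP\cU A)/B_{n+1}\ge0$, and this quotient is then $\Upsilon_{n+1}$.

By Proposition \ref{hom}, (ii) holds for $\bu$ if and only if $\Theta$ extends to
$\Psi_{n+1}:\cE_{n+1}\to\cF_{n+1}$, and the assertion on characters is \eqref{pull}. Writing
$X=X_{n+1}$ and $D=D_n$, the extension exists if and only if the following function is regular on $\cE_{n+1}$:
$$P=\Theta^*X'=\lambda^{-p}\big((D+\lambda X)^pY_n^{-1}-\Psi_n^*D'\big).$$
By induction the entries of $\Upsilon_n$ are finite modulo each $\pi^m$. Since
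$\widehat W(R/\pi^m)$ is a group by Lemma \ref{exp}, it contains the entries of
$\lambda^p.\bv$. Hence the components of $\bv$ tend to $0$.

\smallskip

(b) (ii) {\em implies} (i). Put $\cO=\cO_{A_n}$. We have
$P\in\cO[1/\pi][X]\cap\cO_A=\cO[X]$, where the equality holds because $\cO[X]$ and $\cO_A$
agree modulo $\pi$. The polynomial $P$ has degree $p$ and invertible leading coefficient, so
$\cO[X]$ is free of rank $p$ over $\cO[X']$. Inverting $Y'_{n+1}=Y_{n+1}^pY_n^{-1}$, we see that
$$\cE_{n+1}\longrightarrow\cE_n\times_{\cF_n}\cF_{n+1}$$
is finite free of degree $p$. Hence $\Psi_{n+1}$ is finite and faithfully flat. Its kernel is
flat over $R$, so it equals $G_{n+1}$. Base change along the map $g\mapsto(g,0)$ from $G_n$
shows that $G_{n+1}\to G_n$ is finite flat.

\smallskip

(c) (i) {\em implies} (ii). The characteristic polynomial of $X$ on the locally free
$R[G_n]$-module $R[G_{n+1}]$ has coefficients in $R[G_n]$. Computing on the generic fibre, we find that it is
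$\lambda^{-p}((D+\lambda X)^p-Y_n)$. Its linear coefficient, evaluated at the unit section, shows that
$\lambda^{p-1}$ divides $p$. Its constant coefficient shows that $D^pY_n^{-1}\equiv1\bmod\lambda^p$
on $G_n$.

Since $\lambda^p$ divides $p\lambda$, elements congruent modulo $\lambda$ have $p$-th powers
congruent modulo $\lambda^p$. Now $D\equiv\chi_{\ba^{n+1}}$ is a character of $\cE_n$ modulo
$\lambda$, so $D^pY_n^{-1}$ is a character modulo $\lambda^p$. It is trivial on $G_n$, so it
descends to $\cF_n$. By Proposition \ref{char}, it equals $\Psi_n^*\chi'_{\bu}$ modulo $\lambda^p$ for some
$\bu\in W^f(R)^n$ whose reduction lies in $Z_{B_n}\cap\widehat W^n$. For this $\bu$ we have
$$\Psi_n^*D'\equiv D^pY_n^{-1}\equiv(D+\lambda X)^pY_n^{-1}\bmod\lambda^p.$$
Thus $P$ is regular, and (ii) holds by (a).
\end{proo}

Collecting the steps, we get the matrix form \cite[7.2.1]{MRT1} of the criterion for $A\in\sM_n$.

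\begin{stat}{Corollary}
The closure $G_n\subset\cE(A)$ is a Kummer group scheme if and only if
$(pA-\cP\cU A)/B\ge0$ for some $B\in\sM_n$ with diagonal $[\lambda_i^p]$. Then
$\cE(A)/G_n=\cE(B)$, and for two such matrices $B,B'$ the quotient $B/B'$ is $\ge0$ and
unitriangular.
\end{stat}

\begin{proo}
By step (a), the condition on $B$ is the conjunction of the conditions (ii) for the blocks
$A_1,\dots,A_n$. If $B'$ is another solution, the identity of the torus extends to
$\cE(B)\simeq\cE(B')$, so $B/B'\ge0$ by Proposition \ref{hom}. It is unitriangular by \eqref{div}.
\end{proo}

\subsection{Two counterexamples}\label{counter}

These examples are not used in the proofs. They justify the two differences between
Theorem \ref{thB} and the wording of \cite[7.1.1]{MRT1}.

\begin{para}{Finiteness over $R$ does not imply (ii)}
Normalize the valuation by $\val(\pi)=1$. Assume $\val(p)\ge p(p-1)$ and take
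$A=\diag([\pi],[\pi])$. Then $R[G_2]$ is the subalgebra of $K[y]/(y^{p^2}-1)$ generated by
$(y^p-1)/\pi$ and $(y-1)/\pi$. Every $p^2$-th root of unity $\zeta$ satisfies
$\val(\zeta-1)\ge1$, so both generators are integral. Hence $G_1$ and $G_2$ are finite flat
over $R$. But the first Witt component of (ii) would give
$\pi+p\pi^{1-p}u_0\equiv0\bmod\pi^p$ with $u_0\in\pi R$, and the left side has valuation $1$.
\end{para}

\begin{para}{One cannot require $\bv\in W^f(R)^n$}
Take $p=2$, $\pi=\sqrt2$, $R=\ZZ_{(2)}[\pi]\subset\mathbb R$ and $A=\diag([2],[\pi])$.
Condition (ii) holds with $\bu=0$. Suppose that it holds with $\bu$ and $\bv$ both finite.
Multiplying by $[1/4]$ gives $T_qx+y=-[1/2]$ with $q=2[1/2]$ and $x,y\in W^f(\mathbb R)$.
Put $\delta_j=\Phi_j(x)-x_0$ and $\varepsilon_{rj}=2^{r-j}q_{r-j}^{2^j}$. On ghost components
the equation becomes
\begin{equation}\label{ghost}
\delta_r+\Phi_r(y)+(1+2x_0)2^{-2^r}=-\textstyle\sum_{0<j<r}\varepsilon_{rj}\delta_j.
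\end{equation}
We have $q_0=1$, $q_1=-1/4$ and $-2^rq_r=1+\sum_{2\le h<r}2^hq_h^{2^{r-h}}$ for $r\ge2$. By
induction, $1\le-2^rq_r\le3/2$ and $|q_r|\le1/4$ for $r\ge2$. Hence
$0<\varepsilon_{r,j+1}\le\varepsilon_{rj}/2$ for $0<j<r-1$, and for fixed $j$ the number
$\varepsilon_{rj}$ has exact order $2^{-r(2^j-1)}$.

For large $r$, both $\Phi_r(x)$ and $\Phi_r(y)$ are sums of even powers. So the $\delta_j$ are
bounded below, and the right side of \eqref{ghost} is bounded above. This forces all components
of $x$ and $y$ into $[-1,1]$. Then the $\delta_j$ are bounded and the right side tends to $0$.
The left side is a constant plus $O(\theta^{2^r})$ for some $\theta<1$, so both sides are
$O(\theta^{2^r})$. If $j$ were the least index with $\delta_j\ne0$, the right side would be
equivalent to $-\varepsilon_{rj}\delta_j$, which decays too slowly. So all $\delta_j$ vanish. For large $r$ we then have
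$x_0=\Phi_r(x)\ge0$, and the left side of \eqref{ghost} is positive while the right side is zero.
This is a contradiction.
\end{para}

\end{document}
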